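\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}

\DeclareMathOperator{\diag}{diag}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mV}{\mathbb{V}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\mone}{\mathbf{1}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\vR}{\check{R}}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\ba}{\overline{\alpha}}

\allowdisplaybreaks

\title[A short proof of the Freidel-Maillet type equations]{A short proof of the Freidel-Maillet type equations for the fused K-matrices over $U_q^+$}
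\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using Catalan words, Ruan constructed a K-matrix of every spin over the positive part $U_q^+$ of $U_q(\widehat{\mathfrak{sl}}_2)$, and showed that any two of these matrices satisfy a Freidel-Maillet type equation. We give a short proof of this theorem, starting from the definitions. We observe that the coefficient of a word in the K-matrix is, up to a reversal of the basis and powers of $q$, a product of raising and lowering matrices with one factor for each letter. An induction on the length of the word then reduces the theorem to linear relations for the R-matrix, which we also prove. The argument needs no fusion of K-matrices, no Yang-Baxter equation, and no relations among the alternating words.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\noindent The reflection equation \cite{cherednik,sklyanin} is the counterpart of the Yang-Baxter equation for integrable systems with a boundary. Freidel and Maillet \cite{FM} placed it in a larger family of quadratic matrix equations. This paper concerns a member of that family, of the shape
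\begin{equation}\label{eq:intro}
R(t/s)K_1(s)\hR K_2(t)=K_2(t)\hR K_1(s)R(t/s).
\end{equation}
Here $R$ is a trigonometric R-matrix, $\hR$ is a constant diagonal matrix, and the entries of $K$ are power series over the positive part $U_q^+$ of $U_q(\widehat{\mathfrak{sl}}_2)$.

\medskip
\noindent Baseilhac \cite{baseilhac21,baseilhac22} used \eqref{eq:intro}, with a $2\times2$ matrix $K$, to present $U_q^+$ and a central extension of it. Under Rosso's embedding of $U_q^+$ into a $q$-shuffle algebra \cite{rosso}, the entries of $K$ become the generating functions of Terwilliger's alternating words \cite{ter}. Ruan \cite{ruan} then wrote down a K-matrix $K^{(j)}(t)$ for each spin $j$, in terms of Catalan words. The main result of that paper, \cite[Theorem 3.12]{ruan}, is that \eqref{eq:intro} holds for every pair of spins, with the fused R-matrices in the form given by Lemarthe, Baseilhac, and Gainutdinov \cite{LBG}.

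\medskip
\noindent The proof in \cite{ruan} is the only earlier one that we know. It obtains the spin $\half$ case from the relations among alternating words in \cite{ter}. It next derives a fusion formula for $K^{(j)}(t)$, using a second closed form for this matrix and a factorization theorem from \cite{uniform}. Finally it raises the two spins by two inductions, which rely on the Yang-Baxter equation, unitarity, and other properties of the fused R-matrices taken from \cite{LBG}. A different route, through the quasi R-matrix, appears in \cite[Appendix D]{ruan} and is credited there to Vlaar. It produces an equation of the same shape, but the identification of its solution with $K^{(j)}(t)$ is left as a conjecture.

\medskip
\noindent In this paper we prove Ruan's theorem by comparing the coefficients of one word at a time. Deleting the first letter from the words in $K^{(j)}(t)$ turns out to multiply this matrix on both sides by scalar matrices. We show that the difference $Z$ of the two sides of \eqref{eq:intro} has the same property. The empty word does not occur in $Z$, and therefore no word does. The spin $\half$ equation is obtained along with all the others.

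\medskip
\noindent Several of our tools are classical. Deleting a letter is a twisted derivation of the $q$-shuffle algebra; see \cite{green,PT}. In automata theory one writes the coefficients of a series as matrix products, and computes shuffle products of such series by means of a coproduct; see e.g.\ \cite{DFLL}. The linear relations for the R-matrix go back to Kulish and Reshetikhin \cite{KR} and to Jimbo \cite{jimbo}. The fusion of R-matrices \cite{KRS} has a well-known description by submodules of tensor products; see \cite{CP,LBG,RSV}. Thus Section 4 is known in substance, and we include its proofs so that the argument depends on no outside result. Our contribution is the product formula of Proposition \ref{prop:K} and the deduction of the theorem from it.

\section{The $q$-shuffle algebra and the deletion of letters}
\noindent Our notation follows \cite{ruan}. The ground field $\mF$ is quadratically closed and has characteristic zero, and $q\in\mF$ is neither zero nor a root of unity. The symbols $s,t$ are commuting indeterminates. We write $\mN=\{0,1,2,\ldots\}$, $\mN^+=\mN\setminus\{0\}$, and
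\begin{equation*}
c(t)=t-t^{-1},\qquad [n]=c(q^n)/c(q),\qquad [n]!=[1][2]\cdots[n].
\end{equation*}
We fix a fourth root of $q$ and a square root of each $[n]$, $n\in\mN$, with $[1]^{\half}=1$. The square root of a product or quotient of these numbers is taken factor by factor.

\medskip
\noindent Let $\mV$ be the free algebra on the letters $x,y$. It has a basis of words, among them the empty word $\mone$. We call the coefficient of $\mone$ the \textit{constant term}. For a word $w$, let $\overline{w}$ be the number of letters $x$ in $w$ minus the number of letters $y$.

\begin{definition}\label{def:star}
(See \cite{green,rosso}.) The \textit{$q$-shuffle product} is the bilinear product $\star$ on $\mV$ that has identity $\mone$ and satisfies
\begin{equation*}
(\alpha u)\star(\beta v)=\alpha\big(u\star(\beta v)\big)+q^{2\overline{\beta}(\ba+\overline{u})}\beta\big((\alpha u)\star v\big)
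\end{equation*}
for letters $\alpha,\beta$ and words $u,v$.
\end{definition}

\noindent Rosso's embedding identifies $U_q^+$ with the subalgebra of $(\mV,\star)$ generated by $x,y$. An identity in $U_q^+$ may therefore be checked in $\mV$, and we work in $\mV$ throughout.

\begin{definition}\label{def:del}
For a letter $\alpha$ and a word $w$, put $\alpha^{-1}w=v$ if $w=\alpha v$, and $\alpha^{-1}w=0$ if $w$ does not begin with $\alpha$. Define $w\alpha^{-1}$ likewise, using the last letter. These maps are extended linearly, and are applied to power series and matrices term by term. Their $l$-th powers are written $\alpha^{-l}w$ and $w\alpha^{-l}$.
\end{definition}

\noindent By Definition \ref{def:star}, the constant term is multiplicative for $\star$, and for a letter $\alpha$ and words $u,v$ we have
\begin{equation}\label{eq:leibniz}
\alpha^{-1}(u\star v)=(\alpha^{-1}u)\star v+q^{2\ba\,\overline{u}}\,u\star(\alpha^{-1}v).
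\end{equation}
These are the only facts about $\star$ that we need.

\section{The Freidel-Maillet type equation for arbitrary spins}
\noindent In this section we recall the three families of matrices from \cite[Section 3]{ruan} and state the theorem.

\medskip
\noindent For $j\in\half\mN^+$, let $V^{(j)}$ be the vector space over $\mF(s,t)$ with basis $e_0,\ldots,e_{2j}$, and put $e_k=0$ for all other $k$. The $(a,b)$-entry of an operator is the coefficient of $e_{a-1}$ in the image of $e_{b-1}$. Bases of tensor products are ordered lexicographically, and numerical subscripts name the tensor factors on which an operator acts. Define $H$ on $V^{(j)}$ by
\begin{equation*}
He_k=(j-k)e_k.
\end{equation*}
The eigenvalues of $H$ are called \textit{weights}.

\begin{definition}\label{def:EF}
(See \cite[Definitions 3.1, 3.2]{ruan}.) Let $j\in\half\mN^+$ and $n=2j+1$. The map $\cE=\cE^{(j+\half)}:V^{(j+\half)}\to V^{(\half)}\otimes V^{(j)}$ is given by
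\begin{equation}\label{eq:E}
[n]^{\half}\,\cE e_k=[n-k]^{\half}\,e_0\otimes e_k+[k]^{\half}\,e_1\otimes e_{k-1}\qquad(0\leq k\leq n).
\end{equation}
The map $\cF=\cF^{(j+\half)}$ in the opposite direction is given on the basis vectors by
\begin{equation*}
\cF(e_0\otimes e_k)=\frac{([n-k][n])^{\half}}{[n-k]+[k]}\,e_k,\qquad
\cF(e_1\otimes e_{k-1})=\frac{([k][n])^{\half}}{[n-k]+[k]}\,e_k.
\end{equation*}
\end{definition}

\noindent Note that $\cF\cE$ is the identity and that $\cE e_0=e_0\otimes e_0$.

\begin{definition}\label{def:R}
(See \cite[Definitions 3.3, 3.4]{ruan}.) For $j_1,j_2\in\half\mN^+$, the operator $R^{(j_1,j_2)}(t)$ on $V^{(j_1)}\otimes V^{(j_2)}$ is determined by
\begin{align}
R^{(\half,\half)}(t)&=\begin{pmatrix}c(qt)&0&0&0\\0&c(t)&c(q)&0\\0&c(q)&c(t)&0\\0&0&0&c(qt)\end{pmatrix},\label{eq:R0}\\
R^{(\half,j_2+\half)}(t)&=\cF^{(j_2+\half)}_{23}R^{(\half,j_2)}_{13}(q^{-\half}t)R^{(\half,\half)}_{12}(q^{j_2}t)\cE^{(j_2+\half)}_{23},\label{eq:R1}\\
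R^{(j_1+\half,j_2)}(t)&=\cF^{(j_1+\half)}_{12}R^{(\half,j_2)}_{13}(q^{-j_1}t)R^{(j_1,j_2)}_{23}(q^{\half}t)\cE^{(j_1+\half)}_{12}.\label{eq:R2}
\end{align}
On the same space, put $\hR^{(j_1,j_2)}=q^{2H_1H_2}$.
\end{definition}

\noindent A word $w$ is called \textit{Catalan} if $\overline{w}=0$ and $\overline{u}\geq0$ for each prefix $u$ of $w$.

\begin{definition}\label{def:K}
(See \cite[Definitions 3.7, 3.10]{ruan}.) For $m\in\mZ$, put
\begin{equation}\label{eq:Delta}
\Delta^{(m)}(t)=\sum_{n\in\mN}t^n\sum_{\alpha_1\cdots\alpha_{2n}\text{ Catalan}}\ \prod_{i=1}^{2n}\big[\ba_1+\cdots+\ba_{i-1}+m(\ba_i+1)/2\big]\ \alpha_1\cdots\alpha_{2n}.
\end{equation}
For $j\in\half\mN^+$, the matrix $K^{(j)}(t)$ has the entries
\begin{equation}\label{eq:K}
K^{(j)}_{(a,b)}(t)=\frac{q^{\rho(a,b,j)}}{[2j]!}\left(\frac{[a-1]!\,[2j+1-b]!}{[b-1]!\,[2j+1-a]!}\right)^{\half}t^{a-b-2j}\,x^{1-b}\Delta^{(-2j)}(-t^2)y^{a-2j-1}
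\end{equation}
for $1\leq a,b\leq2j+1$, where
\begin{equation*}
\rho(a,b,j)=(a^2+b^2+6j^2+4ab-6aj-6bj-6a-6b+13j+6)/2.
\end{equation*}
\end{definition}

\noindent The coefficients of these series belong to $U_q^+$ by \cite[Remark 3.11]{ruan}; this fact plays no part below. We will prove the following two statements, which are \cite[Theorem 3.12 and Corollary 3.13]{ruan}.

\begin{theorem}\label{thm:main}
For all $j_1,j_2\in\half\mN^+$,
\begin{equation}\label{eq:main}
R^{(j_1,j_2)}(t/s)\star K^{(j_1)}_1(s)\star\hR^{(j_1,j_2)}\star K^{(j_2)}_2(t)=K^{(j_2)}_2(t)\star\hR^{(j_1,j_2)}\star K^{(j_1)}_1(s)\star R^{(j_1,j_2)}(t/s).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:main}
For all $j_1,j_2\in\half\mN^+$,
\begin{equation*}
K^{(j_1)}_1(s)\star\hR^{(j_1,j_2)}\star K^{(j_2)}_2(t)\star R^{(j_1,j_2)}(s/t)=R^{(j_1,j_2)}(s/t)\star K^{(j_2)}_2(t)\star\hR^{(j_1,j_2)}\star K^{(j_1)}_1(s).
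\end{equation*}
\end{corollary}

\noindent Section 4 deals with the R-matrix alone, and Section 5 with the K-matrix alone. The two are combined in Section 6.

\section{Some linear relations for the R-matrix}
\noindent Define the operators $J$ and $F$ on $V^{(j)}$ by
\begin{equation*}
Je_k=e_{2j-k},\qquad Fe_k=\gamma_ke_{k+1},\qquad\text{where }\gamma_k=([k+1][2j-k])^{\half}.
\end{equation*}
Put $F_x=F$ and $F_y=JFJ$, so that $F_ye_{k+1}=\gamma_ke_k$ and $F_ye_0=0$. The operator $J$ negates weights, and $F_\alpha$ lowers weights by $\ba$. For a letter $\alpha$, define the following operators on $V^{(j_1)}\otimes V^{(j_2)}$:
\begin{equation*}
A_\alpha=s\,F_\alpha\otimes q^{-\ba H}+t\,q^{\ba H}\otimes F_\alpha,\qquad
B_\alpha=s\,F_\alpha\otimes q^{\ba H}+t\,q^{-\ba H}\otimes F_\alpha.
\end{equation*}
The aim of this section is the following result.

\begin{proposition}\label{prop:R}
The matrix $R=R^{(j_1,j_2)}(t/s)$ commutes with $H_1+H_2$ and with $J\otimes J$. Moreover, $RA_\alpha=B_\alpha R$ for $\alpha\in\{x,y\}$.
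\end{proposition}

\noindent By a \textit{module} we mean a vector space over $\mF(s,t)$ with three operators $H,f_+,f_-$, where $H$ is diagonalizable with eigenvalues in $\half\mZ$. No relations are imposed. A \textit{homomorphism} is a linear map that commutes with the three operators. On a tensor product of two modules, we let $H$ and $f_\pm$ act as
\begin{equation*}
H\otimes1+1\otimes H\qquad\text{and}\qquad f_\pm\otimes q^{\mp H}+q^{\pm H}\otimes f_\pm.
\end{equation*}
This tensor product is associative, and a tensor product of homomorphisms is a homomorphism. For nonzero $z\in\mF(s,t)$, let $V^{(j)}_z$ be the module $V^{(j)}$ with $f_\pm=z^{\pm1}F$.

\begin{lemma}\label{lem:E}
The map $\cE:V^{(j+\half)}_z\to V^{(\half)}_{q^jz}\otimes V^{(j)}_{q^{-1/2}z}$ is a homomorphism.
\end{lemma}
\begin{proof}
The map $\cE$ preserves weights. Put $n=2j+1$ and $p=q^{\pm1}$. On the target, $z^{\mp1}f_\pm$ acts as $F\otimes p^{j-H}+p^{H-\half}\otimes F$. This operator kills $\cE e_n$. For $k<n$ it sends the vector \eqref{eq:E} to
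\begin{equation*}
[n-k]^{\half}\Big(([k+1][n-k-1])^{\half}\,e_0\otimes e_{k+1}+\big(p^k+p^{-1}[k]\big)\,e_1\otimes e_k\Big).
\end{equation*}
Since $p^k+p^{-1}[k]=[k+1]$, this equals $[n]^{\half}\cE Fe_k$.
\end{proof}

\begin{lemma}\label{lem:cyclic}
The module $V^{(j_1)}_s\otimes V^{(j_2)}_t$ is generated by $e_0\otimes e_0$.
\end{lemma}
\begin{proof}
With $\mu=j_1-k$ and $\nu=j_2-l$, we have
\begin{equation*}
f_\pm(e_k\otimes e_l)=(sq^{-\nu})^{\pm1}\,Fe_k\otimes e_l+(tq^{\mu})^{\pm1}\,e_k\otimes Fe_l.
\end{equation*}
These two equations have determinant $c(q^{-\mu-\nu}s/t)\neq0$. Hence a submodule that contains $e_k\otimes e_l$ also contains $e_{k+1}\otimes e_l$ and $e_k\otimes e_{l+1}$.
\end{proof}

\noindent Write $\vR^{(j_1,j_2)}(t)=PR^{(j_1,j_2)}(t)$, where $P$ exchanges the two tensor factors.

\begin{lemma}\label{lem:hom}
The map $\vR^{(j_1,j_2)}(t/s):V^{(j_1)}_s\otimes V^{(j_2)}_t\to V^{(j_2)}_t\otimes V^{(j_1)}_s$ is a homomorphism.
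\end{lemma}
\begin{proof}
The operator $f_+$ acts as $A_x$ on the source and as $PB_xP^{-1}$ on the target. So the condition for $f_+$ is $RA_x=B_xR$, where $R=R^{(j_1,j_2)}(t/s)$.

\medskip
\noindent Suppose first that $j_1=j_2=\half$, and put $u=t/s$. The matrix \eqref{eq:R0} preserves weights, and
\begin{equation*}
A_x=sq^{-\half}\begin{pmatrix}0&0&0&0\\qu&0&0&0\\1&0&0&0\\0&q&u&0\end{pmatrix},\qquad
B_x=sq^{-\half}\begin{pmatrix}0&0&0&0\\u&0&0&0\\q&0&0&0\\0&1&qu&0\end{pmatrix}.
\end{equation*}
Thus $RA_x=B_xR$ amounts to the identities $c(u)+qu\,c(q)=q\,c(qu)$ and $c(q)+qu\,c(u)=u\,c(qu)$. Inverting $q^{\half},s,t$ turns $f_+$ into $f_-$ and $R$ into $-R$, so the condition for $f_-$ holds as well.

\medskip
\noindent We continue by induction along Definition \ref{def:R}. The inductive hypothesis is an identity of Laurent polynomials, so it remains true when $s,t$ are multiplied by powers of $q^{\half}$. Each of \eqref{eq:R1}, \eqref{eq:R2} expresses the next map $\vR(t/s)$ as $\pi\Phi$, with the following notation. For \eqref{eq:R1}, put $\iota=\cE\otimes1$, $\pi=\cF\otimes1$, and
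\begin{equation*}
\Phi=\big(1\otimes\vR^{(\half,j_2)}(q^{-\half}t/s)\big)\big(\vR^{(\half,\half)}(q^{j_2}t/s)\otimes1\big)(1\otimes\cE).
\end{equation*}
For \eqref{eq:R2}, put $\iota=1\otimes\cE$, $\pi=1\otimes\cF$, and
\begin{equation*}
\Phi=\big(\vR^{(\half,j_2)}(q^{-j_1}t/s)\otimes1\big)\big(1\otimes\vR^{(j_1,j_2)}(q^{\half}t/s)\big)(\cE\otimes1).
\end{equation*}
By Lemma \ref{lem:E} and the inductive hypothesis, $\Phi$ and $\iota$ are homomorphisms with a common target. In the two cases this target is, respectively,
\begin{equation*}
V^{(\half)}_{q^{j_2}t}\otimes V^{(j_2)}_{q^{-1/2}t}\otimes V^{(\half)}_s
\qquad\text{and}\qquad
V^{(j_2)}_t\otimes V^{(\half)}_{q^{j_1}s}\otimes V^{(j_1)}_{q^{-1/2}s}.
\end{equation*}
As $\Phi$ preserves weights, $\Phi(e_0\otimes e_0)$ is a multiple of $e_0\otimes e_0\otimes e_0=\iota(e_0\otimes e_0)$. By Lemma \ref{lem:cyclic}, the whole image of $\Phi$ lies in the image of $\iota$. Since $\pi\iota$ is the identity, we get $\iota\pi\Phi=\Phi$. The homomorphism $\iota$ is injective, so $\pi\Phi$ is a homomorphism.
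\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:R}]
By Lemma \ref{lem:hom}, $R$ commutes with $H_1+H_2$ and satisfies $RA_x=B_xR$. The matrix \eqref{eq:R0} commutes with $J\otimes J$, and Definition \ref{def:EF} gives $\cE J=(J\otimes J)\cE$ and $J\cF=\cF(J\otimes J)$. So $R$ commutes with $J\otimes J$, by \eqref{eq:R1}, \eqref{eq:R2} and induction. Conjugating $RA_x=B_xR$ by $J\otimes J$ now gives $RA_y=B_yR$.
\end{proof}

\section{A first-letter recurrence for the K-matrix}
\noindent In this section we compute the coefficient of each word in $K^{(j)}(t)$, and read off the effect of deleting the first letter.

\begin{proposition}\label{prop:K}
Let $\mu=j+1-a$ and $\nu=j+1-b$ be the weights of row $a$ and column $b$. Then
\begin{equation}\label{eq:Kword}
K^{(j)}_{(a,b)}(t)=q^{(\mu^2+4\mu\nu+\nu^2+j)/2}\sum_{w=\alpha_1\cdots\alpha_n}t^n\,\big(JF_{\alpha_n}\cdots F_{\alpha_1}\big)_{(a,b)}\,w,
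\end{equation}
where the sum runs over all words, including the empty one.
\end{proposition}
\begin{proof}
Substituting for $a,b$ shows that $\rho=\rho(a,b,j)$ equals the exponent of $q$ in \eqref{eq:Kword}. Put $m=2j$, $l=b-1$, and $r=m+1-a$. View $w=\alpha_1\cdots\alpha_n$ as a walk that starts at height $l$, in which $x$ is a step up and $y$ is a step down. Call $w$ \textit{admissible} if this walk stays in $\{0,\ldots,m\}$ and ends at height $r$.

\medskip
\noindent Since $Je_r=e_{a-1}$, the matrix entry in \eqref{eq:Kword} is the coefficient of $e_r$ in $F_{\alpha_n}\cdots F_{\alpha_1}e_l$. It vanishes unless $w$ is admissible. In that case it is a product with one factor $\gamma_h$ for each step between the heights $h$ and $h+1$.

\medskip
\noindent For \eqref{eq:K} we need the coefficient of $x^lwy^r$ in $\Delta^{(-m)}(-t^2)$. Half of the letters in a Catalan word are $x$. So by \eqref{eq:Delta}, a step $h\to h+1$ of a Catalan word contributes the factor $-t[h-m]=t[m-h]$, and a step $h+1\to h$ contributes $t[h+1]$. In particular a step $m\to m+1$ contributes zero, and the coefficient again vanishes unless $w$ is admissible.

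\medskip
\noindent Let $w$ be admissible. The prefix $x^l$ and the suffix $y^r$ together contribute $t^{l+r}[m]!\,[r]!/[m-l]!$. Multiplying this by the scalar in \eqref{eq:K}, we get
\begin{equation*}
\frac{q^\rho}{[m]!}\left(\frac{[m-r]!\,[m-l]!}{[l]!\,[r]!}\right)^{\half}\frac{[m]!\,[r]!}{[m-l]!}=q^\rho\,\frac{d_r}{d_l},\qquad\text{where }d_h=([h]!\,[m-h]!)^{\half}.
\end{equation*}
Distribute $d_r/d_l$ over the steps of $w$, giving the factor $d_{h'}/d_h$ to a step $h\to h'$. The steps $h\to h+1$ and $h+1\to h$ then contribute
\begin{equation*}
t[m-h]\frac{d_{h+1}}{d_h}=t\gamma_h\qquad\text{and}\qquad t[h+1]\frac{d_h}{d_{h+1}}=t\gamma_h.
\end{equation*}
So $w$ has the same coefficient in \eqref{eq:K} and in \eqref{eq:Kword}.
\end{proof}

\begin{lemma}\label{lem:K}
Let $K=K^{(j)}(t)$ and let $\alpha$ be a letter.
\begin{enumerate}[(i)]
\item The constant term of $K$ is $Jq^{j/2-H^2}$.
\item Replacing each word $w$ in $K$ by $q^{2\ba\,\overline{w}}w$ gives $q^{2\ba H}Kq^{2\ba H}$.
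\item We have $\alpha^{-1}K=t\,q^{2\ba H}KF_\alpha q^{\ba H-\half}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The operator $JF_{\alpha_n}\cdots F_{\alpha_1}$ takes the weight $\nu$ to $\overline{w}-\nu$. So every word that occurs in \eqref{eq:Kword} has $\overline{w}=\mu+\nu$, which gives (ii). For the empty word we have $\mu=-\nu$ and the exponent of $q$ is $j/2-\nu^2$, which gives (i).

\medskip
\noindent For (iii), keep the words with $\alpha_1=\alpha$ and split off the factor $tF_\alpha$ on the right. It takes the weight $\nu$ to $\nu-\ba$. The exponent of $q$ in \eqref{eq:Kword} at $(\mu,\nu)$ exceeds the one at $(\mu,\nu-\ba)$ by $2\ba\mu+\ba\nu-\half$, and this accounts for the two diagonal factors.
\end{proof}

\section{Proof of the Freidel-Maillet type equation}
\noindent Fix $j_1,j_2\in\half\mN^+$. We abbreviate $R=R^{(j_1,j_2)}(t/s)$, $\hR=\hR^{(j_1,j_2)}$, $K_1=K_1^{(j_1)}(s)$, $K_2=K_2^{(j_2)}(t)$, and put
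\begin{equation*}
S=H_1+H_2,\qquad L=K_1\star\hR\star K_2,\qquad M=K_2\star\hR\star K_1.
\end{equation*}
Equation \eqref{eq:main} reads $RL=MR$.

\begin{lemma}\label{lem:LM}
Both $L$ and $M$ have constant term $(J\otimes J)q^{(j_1+j_2)/2-S^2}$. For each letter $\alpha$,
\begin{equation*}
\alpha^{-1}L=q^{2\ba S}LA_\alpha q^{\ba S-\half},\qquad\alpha^{-1}M=q^{2\ba S}MB_\alpha q^{\ba S-\half}.
\end{equation*}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:K}(i) and $HJ=-JH$, the constant term of $L$ is
\begin{equation*}
J_1q^{j_1/2-H_1^2}\,q^{2H_1H_2}\,J_2q^{j_2/2-H_2^2}=J_1J_2\,q^{(j_1+j_2)/2-(H_1+H_2)^2}.
\end{equation*}
Put $X=F_\alpha q^{\ba H-\half}$. By \eqref{eq:leibniz} and Lemma \ref{lem:K}(ii), (iii),
\begin{equation*}
\alpha^{-1}L=s\,\big(q^{2\ba H_1}K_1X_1\big)\star\hR\star K_2+t\,\big(q^{2\ba H_1}K_1q^{2\ba H_1}\big)\star\hR\star\big(q^{2\ba H_2}K_2X_2\big).
\end{equation*}
Since $X$ lowers weights by $\ba$, we have $X_1\hR=q^{2\ba H_2}\hR X_1$. A matrix with scalar entries acting on one tensor factor commutes with the K-matrix acting on the other. Therefore
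\begin{equation*}
\alpha^{-1}L=q^{2\ba S}L\,\big(sX_1+t\,q^{2\ba H_1}X_2\big)=q^{2\ba S}LA_\alpha q^{\ba S-\half}.
\end{equation*}
Exchanging the roles of the two tensor factors, together with $s$ and $t$, turns $L$ into $M$ and $A_\alpha$ into $B_\alpha$. This gives the assertions about $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Z=RL-MR$, and let $Z_w$ be the matrix of coefficients of the word $w$ in $Z$. We use Proposition \ref{prop:R} and Lemma \ref{lem:LM}. Since $R$ commutes with $S$ and $J\otimes J$, we have $Z_{\mone}=0$. For each letter $\alpha$,
\begin{equation*}
\alpha^{-1}Z=q^{2\ba S}\big(RLA_\alpha-MB_\alpha R\big)q^{\ba S-\half}=q^{2\ba S}ZA_\alpha q^{\ba S-\half}.
\end{equation*}
That is, $Z_{\alpha w}=q^{2\ba S}Z_wA_\alpha q^{\ba S-\half}$ for every word $w$. By induction on the length of $w$, all $Z_w$ vanish.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
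Write $f_\pm(s,t)$ for the matrix of $f_\pm$ on $V^{(j_1)}_s\otimes V^{(j_2)}_t$, and put $R'=R^{(j_1,j_2)}(s/t)$. Lemma \ref{lem:hom} says that $Rf_\pm(s,t)=f_\mp(s^{-1},t^{-1})R$. Inverting $s,t$ gives $R'f_\mp(s^{-1},t^{-1})=f_\pm(s,t)R'$. So $R'R$ is an endomorphism of this module. By Definition \ref{def:R}, each of $R,R'$ multiplies $e_0\otimes e_0$ by a product of nonzero factors $c(q^i(t/s)^{\pm1})$ with $i\in\half\mZ$. Hence $R'R$ is a nonzero scalar, by Lemma \ref{lem:cyclic}. The equation $RL=MR$ is therefore equivalent to $LR'=R'M$.
\end{proof}

\begin{remark}
The version with a free parameter \cite[Theorem C.5]{ruan} replaces $K^{(j)}(t)$ by its conjugate under $D^{(j)}=\diag(1,k,\ldots,k^{2j})$, where $k\neq0$. The matrix $D^{(j_1)}\otimes D^{(j_2)}=k^{j_1+j_2-S}$ commutes with $R$ and $\hR$. So that version follows on conjugating \eqref{eq:main} by this matrix.
\end{remark}

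\end{document}
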